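\documentclass{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\ph\varphi
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand\nle\nleqslant
\newcommand\bimp\leftrightarrow
\newcommand\mb\mathbb
\newcommand\tr\overline
\newcommand\bB{\mathbf B}
\newcommand\bF{\mathbf F}
\newcommand\bK{\mathbf K}
\newcommand\bL{\mathbf L}
\newcommand\bN{\mathbf N}
\newcommand\sC{\mathcal C}
\newcommand\sL{\mathcal L}
\newcommand\KM{\ensuremath{\mathsf{KM}}}
\newcommand\IPC{\ensuremath{\mathsf{IPC}}}

\title{Adjoining infinite meets and quantifiers within a variety of Heyting algebras}
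\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In 1974, A.~V.~Kuznetsov asked whether every superintuitionistic logic is complete with respect to topological spaces \cite{Kuz74}. The algebraic side of this question is whether every variety of Heyting algebras is generated by complete algebras; see \cite{BGJ} for its history. The difficulty is to supply a Heyting algebra with infinite meets without destroying any of its identities.

For one family of meets Kuznetsov overcame this difficulty himself. A Heyting algebra is a \KM-algebra if for each of its elements $a$ the meet
\[
\Delta a=\bigwedge_x\,(x\lor(x\to a))
\]
exists and is attained. He proved in \cite{Kuz85} that the corresponding calculus is conservative over every superintuitionistic logic, and that every Heyting algebra embeds into a \KM-algebra from its own variety. Muravitsky \cite{Mur} constructed such an embedding, and Jibladze and E.~Kuznetsov \cite{JK} gave a construction with a purely algebraic proof.

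The operation $\Delta$ is a single instance of propositional quantification. We show that all instances can be adjoined, together with all meets and joins of size below any prescribed cardinal. For a regular uncountable cardinal $\kappa$, let $\sL_\kappa$ be the language obtained from that of \IPC\ by allowing conjunctions and disjunctions of fewer than $\kappa$ formulas and the quantifiers $\forall p$, $\exists p$, nested arbitrarily. Call a Heyting algebra \emph{$\sL_\kappa$-complete} if every $\sL_\kappa$-formula has a value in it under every valuation, the quantifiers being read as meets and joins over the whole algebra. Such an algebra is in particular \emph{$\kappa$-complete}: all its subsets of size less than $\kappa$ have meets and joins.

Our main result, Theorem \ref{main}, is that \emph{every Heyting algebra embeds into an $\sL_\kappa$-complete algebra generating the same variety}. Thus every variety of Heyting algebras is generated by its $\kappa$-complete members, however large $\kappa$ is. In logical terms, let $\IPC^2_\infty$ be infinitary second-order intuitionistic propositional logic with full comprehension. Then for any superintuitionistic logic $L$ and any \IPC-formula $B$,
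\begin{equation*}\label{cons}
\IPC^2_\infty+L\vdash B\iff L\vdash B,\tag{C}
\end{equation*}
where on the left arbitrary formulas may be substituted into the axioms of $L$.

If $L$ is complete for a class of complete Heyting algebras, then \eqref{cons} is immediate. For arbitrary $L$ we know of no earlier proof, even for countable conjunctions alone or for the finitary second-order calculus alone. The standard completions do not help. The canonical extension can leave the variety, since there are Kripke incomplete logics \cite{She}, and only three varieties of Heyting algebras are closed under MacNeille completions \cite{HB}. Pitts \cite{Pitts} interpreted the propositional quantifiers inside \IPC, but such an interpretation inside $L$ yields Craig interpolation, which only seven consistent superintuitionistic logics have \cite{Mak}. In neighbouring settings there are negative results. Some varieties of bi-Heyting algebras are not generated by complete algebras \cite{BGJ}, and continuum many varieties of modal algebras are not even generated by countably complete ones \cite{Litak}.

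We introduce an operation symbol for each required meet and construct the operations gradually. At an intermediate stage they are defined only below some element $e$. The one-step enrichment of \cite{JK} lets us pass from $e$ to $\Delta e$, across a Boolean interval, but repeating this need never bring us to $1$. We prove that $1$ can be reached provided one can always advance by an element of the \emph{old} algebra. Accordingly, we declare a meet true in the Boolean interval only where it is guaranteed that it can be kept true on an old element. These guarantees are defined by quantifying over all possible contexts, an idea borrowed from Girard's reducibility candidates \cite{Gir}. The counting argument in \S\ref{cont} is akin to those of Ruitenburg \cite{Rui} and Ghilardi \cite{Ghi}.

The next section sets up the language of partially defined operations. The passage from $e$ to $\Delta e$ is described in \S\ref{step}, and the passage to $1$ in \S\ref{cont}. In \S\ref{smooth} these are combined into an induction principle, which in \S\ref{final} produces the embedding. The last section compares the result with Kuznetsov's theorem and with his problem, which it does not decide.

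\section{Preliminaries}\label{prelim}

As in \cite{JK}, for a Heyting algebra $K$ we denote by $\mb V_K(K)$ the variety generated by $K$ with a constant for each of its elements. Apart from textbook facts, we will use only the following.

\begin{Theorem}[{\cite[Theorem 3.1 and Remark 3.4]{JK}}]\label{jk}
For any Heyting algebra $K$ and any $e\in K$ there are an extension $K_1\in\mb V_K(K)$ of $K$ and an element $\delta\in K_1$ such that $e\le\delta$, $\delta\to e=e$, and $\delta\le x\lor(x\to e)$ for all $x\in K_1$.
\end{Theorem}

Fix a variety $\mb V$ of Heyting algebras, possibly with additional constants. Note that $K\in\mb V$ implies $K_1\in\mb V$. A \emph{signature} is a set of further finitary operation symbols.

For tuples $a$, $b$ we write $a\bimp b$ for $\bigwedge_i(a_i\bimp b_i)$. An operation $g$ is \emph{compatible} if $(a\bimp b)\le(g(a)\bimp g(b))$ for all $a$, $b$. The Heyting operations are compatible, compatible operations are closed under composition, and they descend to the quotient by any filter. The quotient of $K$ by the filter generated by $u$ is denoted by $K/u$.

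\begin{Definition}
A \emph{front} $\bK$ of signature $\tau$ consists of an algebra $K\in\mb V$, an element $e=e_\bK\in K$, and compatible operations $g^\bK$ on $K$, for $g\in\tau$, all of whose values are $\le e$. A front with $e=1$ is a \emph{$\tau$-algebra}.

A \emph{morphism} $f:\bK\to\bL$ of $\tau$-fronts is a $\mb V$-homomorphism such that
\[
f(e_\bK)\le e_\bL\quad\text{and}\quad f(g^\bK(a))=f(e_\bK)\land g^\bL(fa)
\]
for all $g$ and $a$. If $f$ is one-to-one, we call $\bL$ an \emph{extension} of $\bK$.
\end{Definition}

Thus a front amounts to a $\tau$-algebra structure on $K/e$. The reduct of $\bK$ to $\sigma\subseteq\tau$ is written $\bK|\sigma$. For $e'\le e$, the \emph{truncation} of $\bK$ to $e'$ has $e'$ in place of $e$ and the operations $e'\land g^\bK$.

Terms are built from variables, the operations of $\mb V$, the symbols of $\tau$, and parameters from $K$. Constants of $\mb V$ may be treated as parameters. A term without variables is \emph{closed}, and a term $g(a)$ with $g\in\tau$ and $a$ a tuple of parameters is \emph{basic}. We will usually suppress morphisms, using the same letter for an element, a term or a set of terms and for its image. Given a morphism $\bK\to\bL$, induction on a term $s$ shows that
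\begin{equation}\label{agree}
e_\bK\land s^\bK(a)=e_\bK\land s^\bL(a).
\end{equation}
We say that $s$ \emph{holds on} $u\in K$ if $u\le s^\bK(a)$ for all tuples $a$ in $K$, and that $s$ \emph{holds in} $\bK$ if it holds on $e_\bK$.

\begin{Definition}
A \emph{problem} is a pair $(\bK,S)$, where $S$ is a set of terms that hold in the front $\bK$. An \emph{image} of it is a problem $(\bL,fS)$, where $f:\bK\to\bL$ is a morphism. A \emph{solution} is an image with $f$ one-to-one and $e_\bL=1$. A problem \emph{entails} a term if this term holds in all of its images.
\end{Definition}

Extensions of $\bK$ in which $S$ holds are the models of a first-order theory, so we can apply compactness to them. Here is a first example.

\begin{Lemma}\label{free}
Let $(\bK,S\cup X)$ be a problem of signature $\tau$, and let $D\subseteq\tau$. Suppose that no symbol of $D$ occurs in $S$, and that $X$ consists of terms $d\to g(a)$ with $g\in D$ and $d$, $a$ in $K$. If $(\bK|(\tau\setminus D),S)$ has a solution, then so does $(\bK,S\cup X)$.
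\end{Lemma}
\begin{proof}
By compactness it suffices to define on the given solution, for each $g\in D$, a compatible operation meeting finitely many requirements $e_\bK\land g(a_i)=g^\bK(a_i)$ and finitely many requirements $d_j\le g(b_j)$ coming from $X$. Put
\[
g(x)=\bigvee_i\bigl((x\bimp a_i)\land g^\bK(a_i)\bigr)\lor\bigvee_j\bigl((x\bimp b_j)\land d_j\bigr).
\]
This works because $g^\bK$ is compatible and $e_\bK\land d_j\le g^\bK(b_j)$.
\end{proof}

\begin{Remark}\label{size}
We will have to quantify over collections of problems. To make these sets, we take all signatures and fronts from a level $V_\lambda$ of the cumulative hierarchy. Here $\lambda$ is an uncountable cardinal large enough that the algebra $H$, the constants and the signature $\Lambda$ of \S\ref{final} all lie below that level. By the L\"owenheim--Skolem theorem, all our constructions can be carried out in $V_\lambda$, and fresh symbols are always available there.
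\end{Remark}

\section{The one-step extension}\label{step}

\begin{Proposition}\label{sharp}
For any $K\in\mb V$ and $e\in K$ there are an extension $K^\sharp\in\mb V$ of $K$ and an element $e^\sharp\ge e$ of $K^\sharp$ such that, with the notation $\tr x=(x\land e^\sharp)\lor e$,
\begin{itemize}
\item[(a)] $e^\sharp\to e=e$, so that $\tr x=e$ if and only if $x\le e$;
\item[(b)] $x\land e\in K$ for all $x\in K^\sharp$;
\item[(c)] the interval $[e,e^\sharp]$ is a complete Boolean algebra, and each of its elements other than $e$ lies above $\tr u$ for some $u\in K$, $u\nle e$;
\item[(d)] for any tuple $b$ in $K^\sharp$, the element $e^\sharp$ is a finite join of elements $\tr{b\bimp a}$ with $a$ a tuple in $K$.
\end{itemize}
\end{Proposition}
\begin{proof}
Take $K_1$ and $e^\sharp=\delta$ from Theorem \ref{jk}. Then $x\mapsto\tr x$ is a lattice homomorphism onto $[e,\delta]$, and $\tr{x\to e}$ is a complement $\neg\tr x$ of $\tr x$ in this interval. So the interval is Boolean, and $B_0=\{\tr u\mid u\in K\}$ is a Boolean subalgebra of it. Let $B$ be the complete Boolean algebra in which $B_0$ is dense.

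Each finite subalgebra $C\subseteq B$ retracts onto $C\cap B_0$. By compactness there are an elementary extension $K_2$ of $K_1$ and a Boolean homomorphism from $B$ to the interval $[e,\delta]$ of $K_2$ that fixes $B_0$. It is one-to-one by density, and we regard it as an inclusion. Put
\[
K^\sharp=\{x\in K_2\mid x\land e\in K\text{ and }\tr x\in B\}.
\]
This is a sublattice containing $K$ and $B$. To see that it is closed under implication, let $x,y\in K^\sharp$. The element $z=e\to(x\to y)=(x\land e)\to(y\land e)$ lies in $K$, and $(x\to y)\land e=z\land e$. Moreover $x\to y=(x\to(y\lor e))\land z$, and $\delta\le x\lor(x\to e)$ gives $\delta\land(x\to(y\lor e))=\delta\land((x\to e)\lor y)$. Hence $\tr{x\to y}=(\neg\tr x\lor\tr y)\land\tr z\in B$.

Now (a)--(c) are clear, the interval in (c) being $B$. For (d) it suffices, by distributivity, to treat one element $b$. Both $b\land e$ and $e\to b=e\to(b\land e)$ lie in $K$, and we have $(b\bimp(b\land e))=b\to e$ and $(b\bimp(e\to b))\ge b$.
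\end{proof}

We fix such a pair $(K^\sharp,e^\sharp)$ for every $(K,e)$.

\begin{Definition}
A \emph{step} of a $\tau$-front $\bK$ is a front $\bN$ on $K^\sharp$ with $e_\bN=e^\sharp$, of a signature containing $\tau$, such that the inclusion $\bK\to\bN|\tau$ is a morphism. Let $d\in K$ and let $t$ be a basic term of $\bK$. A problem $(\bN,S)$ on a step of $\bK$ \emph{decides $t$ on $d$} if either $d\land t^\bN\le e$ or $(d\to t)\in S$.
\end{Definition}

\begin{Lemma}\label{flat}
For any finite set $\Sigma$ of closed terms of $\bK$ there is a finite set $E$ of basic terms of $\bK$ with the following property. If $(\bN,S)$ decides all members of $E$ on $d$, then for each $s\in\Sigma$ there is a $c\in K$ such that $(\bN,S)$ entails $d\to(s\bimp c)$.
\end{Lemma}
\begin{proof}
First let $t$ be a basic term decided on $d$. If $(d\to t)\in S$, then $c=1$ works for $t$. Otherwise, in any image $\bL$ we have $d\land t^\bL\land e^\sharp=d\land t^\bN\le e$. Since $e^\sharp\to e=e$, it follows that $d\land t^\bL\le e$. So $d\land t^\bL=d\land e\land t^\bL=d\land t^\bK$, and $c=t^\bK$ works.

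Now assign to each closed term $s$ a finite set $V(s)\subseteq K$. For a parameter $h$ let $V(h)=\{h\}$. For a Heyting operation $\circ$ let $V(s\circ s')=\{c\circ c'\mid c\in V(s),\ c'\in V(s')\}$. Let $V(g(s_1,\dots,s_n))$ consist of $1$ and all $g^\bK(a)$ with $a\in\prod_iV(s_i)$. Let $E$ consist of all the terms $g(a)$ met in computing $V(s)$ for $s\in\Sigma$. By compatibility and induction on subterms, the required $c$ can be found in $V(s)$.
\end{proof}

\section{Continuation}\label{cont}

\begin{Theorem}\label{continuation}
Let $(\bB,S)$ be a problem. Suppose that for each of its images $(\bK,S)$ with $e_\bK\ne1$ there are an extension $\bL$ of $\bK$ in which $S$ holds and an element $d\in K$ with $d\nle e_\bK$ and $d\le e_\bL$. Then $(\bB,S)$ has a solution.
\end{Theorem}
\begin{proof}
Regard $e$ as a constant, and add constants for the elements of $B$. Then the images of $(\bB,S)$ form a variety $\mb W$, whose congruences correspond to filters. In this proof all fronts belong to $\mb W$, the words ``generated'' and ``free'' refer to $\mb W$, and terms may contain the symbol $e$. Equation \eqref{agree} remains true for such terms. A front \emph{satisfies} a set of terms if they all hold on $1$.

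Call an extension $\bL'$ of $\bL$ \emph{idle on} $u\in L$ if $u\land e_{\bL'}=u\land e_\bL$. In this case $u\land g^{\bL'}(a)=u\land g^\bL(a)$ for all $g$ and all $a$ in $L$, so $L\to L'/u$ is a $\mb W$-homomorphism. Hence closed terms have the same values in $\bL$ and $\bL'$ modulo $u$. If moreover $\bL'$ is generated by $L$, this homomorphism is onto, so every term that holds on $u$ in $\bL$ also does so in $\bL'$.

A front \emph{over} $\bK$ is a front with a morphism from $\bK$ preserving the constants from $B$. Call a set $\Gamma$ of terms with parameters in $K$ \emph{attainable over} $\bK$ if, whenever $\bL$ is a front over $\bK$ and $\Gamma$ holds on $u\in L$, some extension of $\bL$ is idle on $u$ and satisfies $\Gamma$. The empty set is attainable, and by compactness so is the union of a chain of attainable sets. We will need the following

\begin{Lemma}\label{absorb}
Let $\Gamma$ be attainable over $\bK$, and let $\eta$ be a closed term with parameters in $K$. Suppose that every front $\bL$ over $\bK$ satisfying $\Gamma$ has an extension $\bL'$ with $\eta^\bL\le e_{\bL'}$. Then $\Gamma\cup\{\eta\to e\}$ is attainable over $\bK$.
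\end{Lemma}
\begin{proof}
Let $\Gamma\cup\{\eta\to e\}$ hold on $u$ in $\bL$. We construct a chain of extensions $\bL_0\subseteq\bL_1\subseteq\cdots$ satisfying $\Gamma$. Write $s_n$ for the value of a closed term $s$ in $\bL_n$, and put $u_n=\eta_n\to e_n$.

Let $\bL_0$ be an extension of $\bL$ that is idle on $u$ and satisfies $\Gamma$. Then $u\le u_0$. Given $\bL_n$, take an extension provided by the hypothesis, truncate it to $e_n\lor\eta_n$, and pass to the subalgebra generated by $L_n$. The result is idle on $u_n$, so $\Gamma$ holds on $u_n$ in it. Extend it, idly on $u_n$, to a front $\bL_{n+1}$ satisfying $\Gamma$. Then
\begin{equation}\label{chain}
\eta_n\le e_{n+1},\qquad u_n\land\eta_{n+1}=u_n\land\eta_n\le e_n.
\end{equation}
In particular $u_n\le u_{n+1}$, so every $\bL_n$ is an extension of $\bL$ idle on $u$. It remains to find $n$ with $\eta_n\le e_n$.

For a prime filter $w$ of the Heyting algebra $\bigcup_nL_n$, let $D_n(w)$ be the disjoint union of the set of parameters $h$ of $\eta$ with $h\notin w$ and the set of subterms $s$ of $\eta$ with $(e_n\to s_n)\notin w$. By \eqref{agree} we have $(e_{n+1}\to s_{n+1})\le(e_n\to s_n)$. So $w\subseteq y$ implies $D_n(y)\subseteq D_n(w)\subseteq D_{n+1}(w)$. We claim that
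\[
\text{if $\eta_n\in w$ and $e_n\notin w$, then $|D_n(w)|\ge n$.}
\]
Since $|D_n(w)|$ is bounded in terms of $\eta$, this will finish the proof.

The case $n=0$ is trivial. Assume the claim for $n$, and suppose that $\eta_{n+1}\in w$, $e_{n+1}\notin w$ and $|D_{n+1}(w)|\le n$. Let $Y$ be the set of prime filters $y\supseteq w$ with $e_n\notin y$; it contains $w$. For $y\in Y$ we have $u_n\notin y$ by \eqref{chain}, so there is a $z\in Y$ with $y\subseteq z$ and $\eta_n\in z$. Then $|D_n(z)|\ge n$ and $D_n(z)\subseteq D_n(y)\subseteq D_{n+1}(w)$, so these three sets coincide. Thus $D_n$ is constant on $Y$.

It follows by induction on subterms $s$ of $\eta$ that $s_n$ belongs to all members of $Y$ or to none. For parameters this is recorded in $D_n$. The term $e$ and the terms beginning with a symbol of the signature have values $\le e_n$. The cases of $\land$ and $\lor$ are clear. Finally, $s_n\to t_n$ belongs to $y\in Y$ if and only if $e_n\to(s_n\to t_n)$ belongs to $y$ and every $z\in Y$ containing $y$ and $s_n$ contains $t_n$. Neither condition depends on $y$.

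Some member of $Y$ contains $\eta_n$, so $\eta_n\in w$. By \eqref{chain} we get $e_{n+1}\in w$, a contradiction.
\end{proof}

Returning to the theorem, choose by Zorn's lemma a maximal set $\Gamma$ of terms in a fixed countable set of variables that is attainable over $\bB$. Let $\bF$ be free on these variables in the subvariety of $\mb W$ defined by $\Gamma$. If $e_\bF=1$, then $e=1$ throughout this subvariety, and attainability with $\bL=\bB$ and $u=0$ gives a solution.

Suppose that $e_\bF\ne1$. By hypothesis there are an extension $\bF'$ of $\bF$ and a term $\eta(x)$ whose value in $\bF$ is $\le e_{\bF'}$ but $\nle e_\bF$. We claim that for every $\bL$ satisfying $\Gamma$ and every tuple $a$ in $L$, some extension $\bL'$ has $\eta^\bL(a)\le e_{\bL'}$. By compactness we may assume that $\bL$ is finitely generated. Then $\bL$ is a quotient of $\bF$ by a filter, with $x$ sent to $a$. The filter it generates in $F'$ meets $F$ in the original one, so the corresponding quotient of $\bF'$ is the required extension.

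Now let $\Gamma\cup\{\eta(x)\to e\}$ hold on $u$ in some front $\bK$. Consider the instances $\eta(t)\to e$, where $t$ is a tuple of closed terms with parameters in $K$. They all hold on $u$. By the claim and repeated use of Lemma \ref{absorb}, the set $\Gamma$ together with finitely many of them is attainable over $\bK$. By compactness, $\bK$ has an extension idle on $u$ that satisfies $\Gamma$ and all these instances. Its subalgebra generated by $K$ satisfies $\eta(x)\to e$. Thus $\Gamma\cup\{\eta(x)\to e\}$ is attainable over $\bB$. By maximality $\eta(x)\le e$ in $\bF$, contrary to the choice of $\eta$.
\end{proof}

\section{Smooth problems}\label{smooth}

A \emph{rule} $R$ on a signature $\sigma$ assigns to every $\sigma$-front $\bK$ a step $R(\bK)$ of signature $\sigma$. If the signature of $\bK$ contains $\sigma$, an \emph{$R$-step} of $\bK$ is a step $\bN$ with $\bN|\sigma=R(\bK|\sigma)$. A rule $R'$ on $\sigma'\supseteq\sigma$ \emph{extends} $R$ if every $R'(\bK)$ is an $R$-step.

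\begin{Definition}\label{system}
An \emph{$R$-system} is a collection $\sC$ of problems, whose signatures may vary but all contain $\sigma$, such that for every $(\bK,S)\in\sC$:
\begin{itemize}
\item[(S1)] $(\bK,S)$ has a solution;
\item[(S2)] all images of $(\bK,S)$ belong to $\sC$;
\item[(S3)] for any $u\in K$ with $u\nle e$ and any finite set $E$ of basic terms of $\bK$, there are $d\in K$ with $d\le u$, $d\nle e$, and $(\bN,S')\in\sC$ such that $\bN$ is an $R$-step of $\bK$, $S'\supseteq S$, and $(\bN,S')$ decides all members of $E$ on $d$.
\end{itemize}
A problem is \emph{$R$-smooth} if it belongs to some $R$-system.
\end{Definition}

The $R$-smooth problems form the largest $R$-system. If $R'$ extends $R$, then $R'$-smooth problems are $R$-smooth. Smoothness is invariant under renaming symbols outside $\sigma$, so the new symbols of $\bN$ in (S3) can be chosen outside any given signature.

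\begin{Definition}
A term $A$ is \emph{$R$-progressive} over a problem $(\bK,S)$ if, for every morphism $\bK\to\bL$ and every $R$-step $\bN$ of $\bL$ in which $S$ holds,
\begin{equation}\label{prog}
e^\sharp\land(e\to A^\bN(b))\le A^\bN(b)
\end{equation}
for all tuples $b$ in $L^\sharp$, where $e=e_\bL$.
\end{Definition}

If in this situation $A$ holds in $\bL$, then it holds in $\bN$. Indeed $e\land A^\bN(b)=e\land A^\bL(b\land e)=e$, by compatibility, Proposition \ref{sharp}(b) and \eqref{agree}. Progressiveness persists on passing to an image, enlarging $S$, or expanding the front by further operations.

\begin{Theorem}\label{induction}
Let $(\bK,S)$ be $R$-smooth, and let $(A_\gamma)_{\gamma<\beta}$ be terms that hold in $\bK$. If each $A_\gamma$ is $R$-progressive over $(\bK,S\cup\{A_\alpha\mid\alpha<\gamma\})$, then $(\bK,S\cup\{A_\gamma\mid\gamma<\beta\})$ is $R$-smooth.
\end{Theorem}
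\begin{proof}
Let $\sC_\beta$ be the collection of all problems obtained in this way from $R$-smooth ones by sequences of length $\beta$. Let $\sC^0_\beta$ consist of those obtained by sequences of closed terms. Both satisfy (S2). Both satisfy (S3) too: take $d$ and $(\bN,S')$ given by (S3) for $(\bK,S)$, note by induction on $\gamma$ that all $A_\gamma$ hold in $\bN$, and add them to $S'$. So in each case only (S1) has to be proved.

We start with $\sC_1^0$, and check the hypothesis of Theorem \ref{continuation}. By (S2) it suffices to consider any $(\bK,S\cup\{A\})\in\sC^0_1$ with $e\ne1$. Apply (S3) to $(\bK,S)$, with $u=1$ and the set $E$ given for $\{A\}$ by Lemma \ref{flat}. We get $d\nle e$, an element $c\in K$, and an $R$-smooth $(\bN,S')$ entailing $d\to(A\bimp c)$. Since $A$ holds in $\bN$, we have $e^\sharp\land d\le c$. Hence $d\land c\nle e$ by Proposition \ref{sharp}(a). In a solution of $(\bN,S')$ the term $A$ holds on $e$ and on $d\land c$. Forgetting the new symbols and truncating to $e\lor(d\land c)$, we obtain the extension required in Theorem \ref{continuation}.

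Next, all members of $\sC^0_\beta$ are $R$-smooth, by induction on $\beta$. At successors we use the case just proved, and at limits (S1) follows by compactness.

Now let $(\bK,S\cup\{A\})\in\sC_1$. All closed instances of $A$ with parameters in $K$ are $R$-progressive over $(\bK,S)$. By the previous paragraph there is a solution of $(\bK,S)$ in which they all hold. Its subalgebra generated by $K$ is a solution of $(\bK,S\cup\{A\})$. This settles $\sC_1$, and the same induction on $\beta$ settles $\sC_\beta$.
\end{proof}

The guarantees mentioned in the introduction will be problems that can be added to any smooth problem.

\begin{Definition}\label{harmless}
Let $R$ be a rule on $\sigma$. A problem $(\bN,W)$ of signature $\theta\supseteq\sigma$ is \emph{$R$-harmless} if the following holds for every rule $R'$ extending $R$, every signature $\tau$ with $\tau\cap\theta=\sigma$, and every $(\tau\cup\theta)$-front $\bL$: if $(\bL|\theta,W)$ is an image of $(\bN,W)$ and $(\bL|\tau,S)$ is $R'$-smooth, then $(\bL,S\cup W)$ is $R'$-smooth.
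\end{Definition}

Images of $R$-harmless problems are $R$-harmless. We call the symbols of $\theta\setminus\sigma$ \emph{auxiliary}. They can be renamed at will, because a permutation of symbols fixing $\sigma$ permutes the rules extending $R$ and transports the corresponding systems.

\section{The embedding}\label{final}

Fix a Heyting algebra $H$ and a regular uncountable cardinal $\kappa$. From now on $\mb V$ is the variety $\mb V_H(H)$ with $\kappa$ \emph{new constants}, on which no further identities are imposed.

We define symbols of rank $\rho<\kappa$ by recursion, writing $\Lambda_\rho$ for the set of symbols of rank less than $\rho$. For every $n\ge0$ and every set $\Phi$ of fewer than $\kappa$ terms $\ph(p_1,\dots,p_n,x)$ in the language of $\mb V$ and $\Lambda_\rho$, there is an $n$-ary symbol $\nabla_\Phi$ of rank $\rho$. Put $\Lambda=\Lambda_\kappa$. Call a $\Lambda$-algebra $M$ \emph{exact} if always
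\[
\nabla_\Phi(a)=\bigwedge\{\ph(a,b)\mid\ph\in\Phi,\ b\in M\}.
\]

Next we list axioms $A_\beta$, in a fixed countable set of variables, and write $T_\beta=\{A_\gamma\mid\gamma<\beta\}$. We begin with all the terms
\begin{equation}\label{lower}
\nabla_\Phi(p)\to\ph(p,x),\qquad\ph\in\Phi.
\end{equation}
After that, as long as possible, we take for $A_\beta$ a term not yet listed of the form
\begin{equation}\label{greatest}
\psi(y)\to\nabla_\Phi(s(y)),
\end{equation}
such that every $\Lambda$-algebra in which $T_\beta$ holds satisfies $\psi(y)\le\ph(s(y),x)$ for all $\ph\in\Phi$. Here $s$ is a tuple of terms and $x$ is not among the variables $y$. Since the terms form a set, the process stops. Let $T$ be the set of all the $A_\beta$. Our task is to embed $H$ into a $\Lambda$-algebra in which $T$ holds.

To this end we define rules $R_\rho$ on $\Lambda_\rho$, for $\rho\le\kappa$, each extending the earlier ones. There is only one rule $R_0$ on the empty signature, and at limits we take unions. Suppose that $R_\rho$ is defined. Let $\nabla_\Phi$ have rank $\rho$, and let $\bK$ be a front whose signature contains $\Lambda_{\rho+1}$.

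\begin{Definition}
Let $d\in K$, and let $a$ be a tuple in $K$. We say that $d$ \emph{certifies} $\nabla_\Phi(a)$ if there is an $R_\rho$-harmless problem $(\bN,W)$, with $\bN|\Lambda_\rho=R_\rho(\bK|\Lambda_\rho)$, that entails $d\to\ph(a,x)$ for all $\ph\in\Phi$. Such a problem is called a \emph{certificate}.
\end{Definition}

For a tuple $b$ in $K^\sharp$ put
\begin{align*}
m_\Phi(b)&=\bigvee\bigl\{\tr{d\land(a\bimp b)}\bigm|d\text{ certifies }\nabla_\Phi(a)\bigr\},\\
\nabla^\sharp_\Phi(b)&=m_\Phi(b)\land\bigl(e\to\nabla^\bK_\Phi(b\land e)\bigr),
\end{align*}
the join being taken in $[e,e^\sharp]$, over all $d$ and $a$ in $K$. By the infinite distributive law in this interval, $\tr{b\bimp b'}\land m_\Phi(b)\le m_\Phi(b')$. So $\nabla_\Phi^\sharp$ is compatible. Its values are $\le e^\sharp$, and $e\land\nabla^\sharp_\Phi(b)=\nabla^\bK_\Phi(b\land e)$. Thus these operations extend $R_\rho$ to a rule $R_{\rho+1}$, and
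\begin{equation}\label{value}
\nabla^\sharp_\Phi(b)=m_\Phi(b)\land\bigl(e\to\nabla^\sharp_\Phi(b)\bigr).
\end{equation}
We write $t^\sharp$ for the value of a basic term $t$ under these rules.

\begin{Lemma}\label{decide}
Let $u\in K$, $u\nle e$, and let $E$ be a finite set of basic terms $\nabla_\Phi(a)$. There is a $d\in K$ with $d\le u$ and $d\nle e$ such that for each $t\in E$, either $d\land t^\sharp\le e$, or $d$ certifies $t$ and $d\land e^\sharp\le t^\sharp$.
\end{Lemma}
\begin{proof}
Both alternatives persist when $d$ decreases, so it suffices to treat one term $t=\nabla_\Phi(a)$. If $u\land t^\sharp\le e$, take $d=u$. Otherwise $\tr{u\land t^\sharp}\ne e$. So there is a $d'$ certifying some $\nabla_\Phi(a')$ such that the element
\[
d=u\land d'\land(a'\bimp a)\land(e\to t^\bK)
\]
has $\tr d\ne e$. By compatibility the same certificate shows that $d$ certifies $t$. The definition of $t^\sharp$ gives $d\land e^\sharp\le t^\sharp$.
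\end{proof}

Let $\nabla_\Phi$ have rank $\rho$. Say that a problem $(\bK,S)$ \emph{backs} the term $d\to\nabla_\Phi(a)$, with $d$ and $a$ in $K$, if for some $\theta$ and some $W\subseteq S$ the problem $(\bK|\theta,W)$ is $R_\rho$-harmless and entails $d\to\ph(a,x)$ for all $\ph\in\Phi$.

\begin{Lemma}\label{backed}
If $(\bK,S)$ backs $A=(d\to\nabla_\Phi(a))$, then $A$ is $R$-progressive over $(\bK,S)$ for any rule $R$ extending $R_{\rho+1}$.
\end{Lemma}
\begin{proof}
Let $\bK\to\bL$ be a morphism, and let $\bN$ be an $R$-step of $\bL$ in which $S$ holds. Then $(\bN|\theta,W)$ is an image of $(\bK|\theta,W)$. Hence it is a certificate showing that $d$ certifies $\nabla_\Phi(a)$ in $\bL$, and so $e^\sharp\land d\le m_\Phi(a)$. Also $d\land(e\to A^\bN)\le e\to\nabla^\sharp_\Phi(a)$. Now \eqref{prog} follows from \eqref{value}.
\end{proof}

\begin{Proposition}\label{adjoin}
Let $\rho\le\xi\le\kappa$. Let $R$ be a rule on $\sigma$ extending $R_\rho$, and let $\tau\supseteq\sigma$ satisfy $\tau\cap\Lambda=\Lambda_\rho$. If $\bK$ is a $(\tau\cup\Lambda_\xi)$-front and $(\bK|\tau,S)$ is $R$-smooth, then $(\bK,S)$ is smooth for the combined rule $R\cup R_\xi$.
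\end{Proposition}
\begin{proof}
We use induction on $\xi$, for all $\rho$ and $R$ at once. The case $\xi=\rho$ is trivial. New symbols and auxiliary symbols will always be chosen fresh and outside $\Lambda$.

For successor $\xi$ we may assume, by the induction hypothesis, that $\xi=\rho+1$. Let $D$ be the set of symbols of rank $\rho$, and write $\bL^-$ for the reduct of a front $\bL$ obtained by forgetting $D$. Let $\sC$ consist of the problems $(\bL,U\cup X)$ such that
\begin{itemize}
\item the signature of $\bL$ meets $\Lambda$ in $\Lambda_\xi$;
\item $(\bL^-,U)$ is an $R$-smooth problem;
\item $X$ is a set of terms $d\to\nabla_\Phi(a)$, with $\nabla_\Phi\in D$, backed by $(\bL,U)$.
\end{itemize}
Then $(\bK,S)\in\sC$. Condition (S1) holds by Lemma \ref{free}, and (S2) is clear.

For (S3), let $u$ and $E$ be given. First decrease $u$ by Lemma \ref{decide}, applied to the members of $E$ with symbols in $D$. Let $E_1$ be the set of those for which the second alternative of that lemma holds. Then apply (S3) to $(\bL^-,U)$ and the members of $E$ with symbols outside $D$, obtaining $d\le u$ and $(\bN,U')$. For each $t\in E_1$ choose a certificate $(\bN_t,W_t)$ showing that $d$ certifies $t$.

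The fronts $\bN$ and $\bN_t$ have the same $\Lambda_\rho$-reduct and no other symbols in common, so they combine into one front. Using harmlessness once for each $t$, we see that this front with $U''=U'\cup\bigcup_tW_t$ is an $R$-smooth problem. Expand it by the operations $\nabla_\Phi^\sharp$ for $\nabla_\Phi\in D$, obtaining an $(R\cup R_\xi)$-step $\bN'$ of $\bL$. The set $X$ holds in $\bN'$ by Lemma \ref{backed}, and the terms $d\to t$, $t\in E_1$, hold in it by Lemma \ref{decide}. All of them are backed by $(\bN',U'')$. So adding them to $U''$ gives a member of $\sC$, which decides all members of $E$ on $d$.

For limit $\xi>\rho$, let $\sC$ consist of the problems $(\bL,U)$ whose signature meets $\Lambda$ in $\Lambda_\xi$ and which have the following property for some $\zeta$ with $\rho\le\zeta<\xi$: the symbols of $\Lambda_\xi\setminus\Lambda_\zeta$ do not occur in $U$, and forgetting them leaves an $(R\cup R_\zeta)$-smooth problem. By the induction hypothesis, every larger $\zeta<\xi$ then works as well. Again (S1) holds by Lemma \ref{free} and (S2) is clear. For (S3), take $\zeta$ above the ranks of the symbols of $\Lambda$ occurring in $E$, apply (S3) to the reduct, and expand the resulting step according to $R_\xi$.
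\end{proof}

\begin{Proposition}\label{axioms}
Let $\bK$ be a $\Lambda$-front such that $T_\beta$ holds in $\bK^\sharp=R_\kappa(\bK)$. Then $A_\beta$ satisfies \eqref{prog} in $\bK^\sharp$.
\end{Proposition}
\begin{proof}
We use induction on $\beta$, for all $\bK$ at once. Terms are evaluated in $\bK^\sharp$, and we write $A=A_\beta$.

Suppose that $A$ has the form \eqref{lower}. If $d$ certifies $\nabla_\Phi(a)$, then $e^\sharp\land d\le\ph(a,c)$ for all $c\in K^\sharp$, since a certificate is an image of itself. By compatibility, $m_\Phi(b)\le\tr{\ph(b,c)}$ for all $b$ and $c$. Thus $\nabla_\Phi^\sharp(b)\le\ph(b,c)\lor e$. It follows that $\nabla^\sharp_\Phi(b)\land(e\to A(b,c))\le\ph(b,c)$, which gives \eqref{prog}.

Now suppose that $A$ has the form \eqref{greatest}, with $\nabla_\Phi$ of rank $\rho$. We have $\psi(b)\land(e\to A(b))\le e\to\nabla^\sharp_\Phi(s(b))$. So by \eqref{value} it suffices to prove
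\[
\tr{\psi(b)}\le m_\Phi(s(b)).
\]
Suppose this fails. By Proposition \ref{sharp}(c) and (d), there are a tuple $b'$ in $K$ and $u\in K$, $u\nle e$, with
\begin{equation}\label{bad}
\tr u\le\tr{\psi(b)}\land\tr{b\bimp b'}\quad\text{and}\quad\tr u\land m_\Phi(s(b))=e.
\end{equation}
Let $E$ be the set given by Lemma \ref{flat} for the closed terms $\psi(b')$ and $s(b')$. Choose $d\le u$ by Lemma \ref{decide}, and let $E_1$ be the set of those $t\in E$ for which the second alternative holds. For $t\in E_1$ choose certificates $(\bN_t,W_t)$ whose sets of auxiliary symbols are disjoint from each other and from $\Lambda$. Let $\bN$ be the common expansion of $\bK^\sharp$ and the $\bN_t$, let $\theta$ be its signature, and put
\[
W=\bigcup_{t\in E_1}W_t\cup\{d\to t\mid t\in E_1\}\cup T_\beta.
\]
Then $(\bN,W)$ is a problem deciding all members of $E$ on $d$.

We claim that $(\bN,W)$ is $R_\rho$-harmless, the symbols of rank $\ge\rho$ now being counted as auxiliary. Let $R'$, $\tau$, $\bL$ and $S$ be as in Definition \ref{harmless}, so that $\tau\cap\theta=\Lambda_\rho$, and put $R''=R'\cup R_\kappa$. By Proposition \ref{adjoin}, the problem $(\bL|(\tau\cup\Lambda),S)$ is $R''$-smooth. It remains so when we add the sets $W_t$ with their auxiliary symbols, one at a time, because the certificates are harmless. The terms $d\to t$ are then backed, so we can add them by Lemma \ref{backed} and Theorem \ref{induction}. Finally we can add $T_\beta$, by the induction hypothesis and Theorem \ref{induction}. Thus $(\bL,S\cup W)$ is $R''$-smooth, hence $R'$-smooth, as claimed.

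By Lemma \ref{flat} there are $c$ and $a$ in $K$ such that $(\bN,W)$ entails $d\to(\psi(b')\bimp c)$ and $d\to(s(b')\bimp a)$. For any image $\bL$ of $(\bN,W)$, the quotient $L/e_\bL$ is a $\Lambda$-algebra in which $T_\beta$ holds, so it satisfies $\psi(y)\le\ph(s(y),x)$ for all $\ph\in\Phi$. Hence $(\bN,W)$ entails $(d\land c)\to\ph(a,x)$ for all $\ph\in\Phi$. That is, $d\land c$ certifies $\nabla_\Phi(a)$. Using the first part of \eqref{bad}, we get
\[
\tr d=\tr{d\land\psi(b)\land(b\bimp b')}\le\tr{d\land c\land(a\bimp s(b))}\le m_\Phi(s(b)).
\]
The second part of \eqref{bad} then gives $\tr d=e$, contradicting $d\nle e$.
\end{proof}

\begin{Corollary}\label{model}
$H$ embeds into a $\Lambda$-algebra in which $T$ holds.
\end{Corollary}
\begin{proof}
The problems $(\bK,\varnothing)$ of empty signature form an $R_0$-system: for (S1) raise $e$ to $1$, and for (S3) take $d=u$. By Proposition \ref{adjoin}, the problem $(\bK,\varnothing)$ is therefore $R_\kappa$-smooth for every $\Lambda$-front $\bK$. Take $K=H$, with the new constants interpreted arbitrarily, $e=0$, and all operations of $\Lambda$ equal to $0$. Every term holds in this front. By Proposition \ref{axioms} and Theorem \ref{induction}, the problem $(\bK,T)$ is $R_\kappa$-smooth, so it has a solution.
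\end{proof}

\begin{Theorem}\label{main}
For every Heyting algebra $H$ and every regular uncountable cardinal $\kappa$, there is an embedding of $H$ into an $\sL_\kappa$-complete algebra $M\in\mb V_H(H)$. In particular, $M$ is $\kappa$-complete and generates the same variety of Heyting algebras as $H$.
\end{Theorem}
\begin{proof}
Let $F$ be free on countably many generators in the variety of $\Lambda$-algebras defined by $T$. Let $M\subseteq F$ be the subalgebra of values of closed terms in the language of $\mb V$ and $\Lambda$. Then $M\in\mb V_H(H)$, and the homomorphism $H\to M$ given by the constants is one-to-one by Corollary \ref{model}.

The algebra $F$ is exact. Indeed, $\nabla_\Phi(s(y))$ is a lower bound of the required set by \eqref{lower}. If $\psi(y)$ is another one, then $\psi(y)\le\ph(s(y),x)$ for all $\ph\in\Phi$ and a generator $x$ not among $y$. These inequalities are thus consequences of $T$, and so \eqref{greatest} belongs to $T$. Conversely, induction on $\beta$ shows that $T$ holds in every exact $\Lambda$-algebra.

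We show that $M$ is exact too. Let $\psi$ and $s$ be closed, with $\psi\le\ph(s,b)$ for all $\ph\in\Phi$ and $b\in M$. By regularity of $\kappa$, each symbol involves fewer than $\kappa$ new constants, counting hereditarily those in its index set. So we can choose a new constant $c$ not involved in $\psi$, $s$ or $\nabla_\Phi$. Define a translation $t(p)\mapsto t^*(p,z)$ by recursion on ranks and terms: replace $c$ by a fresh variable $z$, and replace $\nabla_\Psi(t)$ by $\nabla_{\Psi^*}(t^*,z)$, where $\Psi^*=\{\chi^*\mid\chi\in\Psi\}$ and the rank is unchanged.

Given $b\in F$, let $F_b$ be $F$ with $c$ reinterpreted as $b$ and each $\nabla_\Psi$ reinterpreted as $\nabla_{\Psi^*}(-,b)$. The value of $t(a)$ in $F_b$ is that of $t^*(a,b)$ in $F$. So $F_b$ is exact, and $T$ holds in it. Hence the inequalities $\psi\le\ph(s,c)$, which are true in the free algebra, are true in $F_b$. By exactness and induction on rank, symbols not involving $c$ have the same interpretation in $F_b$ as in $F$. So $\psi\le\ph(s,b)$ in $F$. As $b$ was arbitrary, $\psi\le\nabla_\Phi(s)$.

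It remains to evaluate formulas. Let $B$ be an $\sL_\kappa$-formula, $v$ a valuation in $M$, and $p$ a finite tuple of variables. We show by induction on $B$ that there is a term $t(p)$ such that, for all $a$ in $M$, the formula $B$ has the value $t(a)$ under the valuation obtained from $v$ by sending $p$ to $a$. Variables outside $p$ are represented by closed terms, and the finitary connectives are clear. Fewer than $\kappa$ terms all lie over some $\Lambda_\rho$, so conjunctions and universal quantifiers are represented by symbols $\nabla_\Phi$, by exactness of $M$. Disjunctions and existential quantifiers reduce to these, because
\[
\bigvee_ia_i=\bigwedge_{z\in M}\Bigl(\Bigl(\bigwedge_i(a_i\to z)\Bigr)\to z\Bigr)
\]
whenever the meets on the right exist.
\end{proof}

\begin{Corollary}
For every cardinal $\kappa$, every variety of Heyting algebras consists of the subalgebras of its $\kappa$-complete members. In particular, it is generated by them.\qed
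\end{Corollary}

To make \eqref{cons} precise, let the formulas of $\IPC^2_\infty+L$ be those of all the languages $\sL_\kappa$. Its axioms are all substitution instances of theorems of $L$, together with
\[
\textstyle\bigwedge_iB_i\to B_j,\qquad B_j\to\bigvee_iB_i,\qquad\forall p\,B\to B[C/p],\qquad B[C/p]\to\exists p\,B.
\]
Its rules are modus ponens and
\[
\frac{C\to B_i\ \text{for all }i}{C\to\bigwedge_iB_i},\qquad
\frac{B_i\to C\ \text{for all }i}{\bigvee_iB_i\to C},\qquad
\frac{C\to B}{C\to\forall p\,B},\qquad
\frac{B\to C}{\exists p\,B\to C},
\]
with $p$ not free in $C$ in the last two.

\begin{Corollary}\label{conservative}
For every superintuitionistic logic $L$, the calculus $\IPC^2_\infty+L$ is conservative over $L$. In particular, so is the finitary second-order calculus $\IPC^2+L$.
\end{Corollary}
\begin{proof}
A derivation is a set, so it lies within some $\sL_\kappa$. It is sound in every $\sL_\kappa$-complete algebra validating $L$. By Theorem \ref{main}, the Lindenbaum algebra of $L$ embeds into such an algebra.
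\end{proof}

Since $\forall p\,B$ and $\exists p\,B$ are uniform interpolants of $B$ in $\IPC^2+L$, every superintuitionistic logic thus has a conservative extension with uniform interpolants on both sides.

\section{Relation to Kuznetsov's theorem and problem}

In the algebra $M$ of Theorem \ref{main} the meets $\Delta a=\bigwedge_x(x\lor(x\to a))$ all exist. Unlike in Kuznetsov's theorem, they need not be attained, and the two results cannot be combined. To see this, suppose that a \KM-algebra contains the chain $0<\cdots<a_2<a_1<1$ as a Heyting subalgebra, and that $m=\bigwedge_na_n$ exists. Then
\[
\Delta m\le a_n\lor(a_n\to m)\le a_n\lor(a_n\to a_{n+1})=a_n
\]
for all $n$. So $\Delta m\le m$, and the \KM-identity $\Delta m\to m=m$ gives $m=1$, which is absurd. Hence this chain embeds into no \KM-algebra with countable meets, in any variety.

Theorem \ref{main} does not produce a complete algebra, since we have no bound on the size of $M$ independent of $\kappa$. It does show that the Lindenbaum algebra of $\IPC^2_\infty+L$, which may be a proper class, has meets and joins of all its subsets and has exactly $L$ as its logic. So the algebraic form of Kuznetsov's problem has a positive answer if class-sized algebras are admitted.

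For set-sized algebras, Corollary \ref{conservative} restricts the form of any counterexample. A formula outside $L$ that is valid in all complete $L$-algebras cannot be derived from $L$ using only the defining properties of meets, joins and propositional quantifiers, however often these are iterated. A proof of its validity must use something more, such as the fact that the elements of the algebra form a set.

\end{document}
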